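\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\calL}{\mathcal L}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\ad}{\operatorname{ad}}
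\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}

\title[Counting Characters and First Homology Growth]{Counting Characters and Torsion in the First Homology of Higher-Rank Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Slutsky's theorem that
\[
 \log|H_1(M_n;\Z)_{\tors}|=o(\vol(M_n))
\]
along Benjamini--Schramm convergent sequences of irreducible locally symmetric manifolds of higher rank. We count unitary characters of the fundamental group by the pigeonhole principle. When the isometry group is simple, property~(T) then allows us to discard the thin part. For products, the Zassenhaus lemma is enough to deal with it. The proof uses neither arithmeticity nor height bounds, and it treats compact and noncompact manifolds together.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, \(X=G/K\) is a symmetric space of noncompact type with no Euclidean factor, \(G=\operatorname{Isom}(X)^\circ\), and the real rank \(r\) is at least two. By a finite-volume irreducible \(X\)-manifold we mean a quotient \(M=\Gamma\backslash X\) by a torsion-free irreducible lattice \(\Gamma<G\). Write \(M_{<s}\) for the part of \(M\) where the injectivity radius is below \(s\). A sequence \((M_n)\) is \emph{Benjamini--Schramm (BS) convergent} to \(X\) when \(\vol((M_n)_{<s})/\vol(M_n)\to0\) for each \(s>0\).

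Our purpose is to give a simpler proof of the main theorem of \cite{SlutskyCovers}.

\begin{theorem}[Slutsky]\label{thm:main}
Along every sequence \((M_n)\) of finite-volume irreducible \(X\)-manifolds that BS-converges to \(X\),
\[
 \frac{\log|H_1(M_n;\Z)_{\tors}|}{\vol(M_n)}\longrightarrow0.
\]
\end{theorem}

The original proof bounds the torsion through the nerve of a random good cover. That cover must capture the topology of the thin part, and this is where the deep inputs enter. For noncompact manifolds the proof uses Gelander's homotopy core \cite{GelanderHomotopy}. For compact ones it uses Dobrowolski's bound on Mahler measures and the thin-part estimate of Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR}, which rests on Breuillard's height gap theorem. Both cases rely on Margulis arithmeticity.

None of these results is used here, and we need no good covers, nerves or Poisson processes. Apart from textbook Lie theory and differential topology, the inputs are the four classical facts in Section~\ref{sec:classical}. They lead to a single inequality for compact and noncompact manifolds.

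\begin{theorem}\label{thm:quant}
There are constants \(\eta_X,C_X>0\) such that the following holds. If \(M\) is a finite-volume irreducible \(X\)-manifold with \(\vol(M_{<2})\le\eta_X\vol(M)\), then for all \(t\ge3\),
\[
 \log|H_1(M;\Z)_{\tors}|
 \le C_X\Bigl(\vol(M)\,t^{(1-r)/2}(\log t)^2+\vol(M_{<t+3})\Bigr).
\]
\end{theorem}

If the injectivity radius is everywhere at least \(R\ge6\), the choice \(t=R-3\) gives the torsion bound of \cite[Theorem~1.2]{SlutskyCovers}. We do not revisit the results of that paper on generators and on buildings.

Theorem~\ref{thm:main} answered a question of Ab\'ert, Gelander and Nikolov \cite{AGN}, who had treated subgroups of right-angled lattices. It agrees with the conjecture of Bergeron and Venkatesh \cite{BV}. Subgroups of a fixed nonuniform arithmetic lattice were studied in \cite{ABFG}. The corresponding theorem on the number of generators is due to Fr\k{a}czyk, Mellick and Wilkens \cite{FMW}.

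Our argument builds on three earlier ideas. The random sparsification in Lemma~\ref{lem:anchors} is Slutsky's \cite{SlutskyCovers}, and we use it in the form of the anchor map of \cite{SlutskyProduct}. Bounding an abelianization by sorting characters into boxes, which a spectral gap keeps apart, goes back to Lubotzky and Weiss \cite[Theorem~3.6]{LW}; their bound is exponential in the index. The Morse function in Lemma~\ref{lem:core} is modelled on Gelander's \cite{GelanderRank}. We replace displacement functions by norms in the Lie algebra, so that critical points are excluded by a short computation of Kempf--Ness type \cite{KN}. The use of codimension three is also Gelander's \cite[Theorem~1.5(2)]{GelanderHomotopy}. His result leaves out two spaces of higher rank, \(\mathrm{SL}_3(\R)/\mathrm{SO}(3)\) and \(\HH^2\times\HH^2\). The first causes no difficulty here because of property~(T), and the second is handled in Lemma~\ref{lem:meridians}.

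\medskip
\paragraph{\textbf{Overview of the Proof.}}
Call a character \(\chi\colon\Gamma\to S^1\) slow if some \(\chi\)-equivariant circle-valued function varies slowly over the thick part of \(X\). Sparsification shows that \(o(\vol(M))\) angles, known to a fixed precision, determine a character up to a slow factor. It therefore suffices to prove that slow characters are trivial on the torsion of \(H_1(M;\Z)\).

If \(G\) is simple, a slow character gives an almost invariant vector in the induced representation, and so is trivial by property~(T). This is an \(L^2\) argument, in which the thin part matters only through its volume. If \(G\) is a product, we find a simply connected invariant subset of the thick part and take a logarithm of the function there. This lifts \(\chi\) to a homomorphism into a torsion-free group. For \(\HH^2\times\HH^2\) the subset may have some explicit essential loops, which we control by recording a few more angles.

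\medskip
\paragraph{\textbf{Organization of the paper.}}
Section~\ref{sec:prelim} states the quoted results and fixes a net. Section~\ref{sec:count} contains the counting argument. Slow characters are studied in Section~\ref{sec:simple} for simple groups and in Section~\ref{sec:product} for products. The two theorems are deduced at the end of Section~\ref{sec:product}.

\section{Preliminaries}\label{sec:prelim}

Let \(o\in X\) be the point fixed by \(K\), and let \(v(t)\) be the volume of a ball of radius \(t\) in \(X\). We fix a finite-volume irreducible manifold \(M=\Gamma\backslash X\) and put \(V=\vol(M)\). Constants, including those implied by \(\ll\) and \(\asymp\), depend only on \(X\).

The function \(\inj(x)=\frac12\min_{\gamma\in\Gamma\setminus\{1\}}d(x,\gamma x)\) is \(1\)-Lipschitz. It defines subsets \(X_{<s}\) and \(X_{\ge s}\) of \(X\), with images \(M_{<s}\) and \(M_{\ge s}\). As \(V\) is finite, \(M_{\ge s}\) is compact for \(s>0\). A \emph{character} is a homomorphism \(\chi\colon\Gamma\to S^1\), or equivalently \(H_1(M;\Z)\to S^1\). A function \(f\) is \emph{\(\chi\)-equivariant} if \(f(\gamma x)=\chi(\gamma)f(x)\) for all \(\gamma\in\Gamma\).

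\subsection{Four classical facts}\label{sec:classical}

\begin{enumerate}[leftmargin=2.6em]
\item[(V)] \emph{Volume growth} \cite{Knieper}. There is \(h_X>0\) with \(v(t)\asymp t^{(r-1)/2}e^{h_Xt}\) for \(t\ge1\). In particular,
\[
 v(2t+2)/v(t)^2\ll t^{(1-r)/2}.
\]
\item[(T)] \emph{Property~(T)} \cite[Theorem~3.5.4 and Proposition~1.3.2]{BHV}. Suppose that \(G\) is simple, and put \(Q=\{h\in G:d(o,ho)\le1\}\). There is \(\kappa>0\) such that a unitary representation of \(G\) has a nonzero invariant vector whenever some vector \(\xi\) satisfies \(\sup_{h\in Q}\|h\xi-\xi\|<\kappa\|\xi\|\).
\item[(Z)] \emph{The Zassenhaus lemma} \cite[Theorem~8.16]{Raghunathan}. There is an identity neighbourhood in \(G\) whose intersection with any discrete subgroup lies in a connected nilpotent Lie subgroup.
\item[(I)] \emph{Irreducibility} \cite[Corollary~5.21]{Raghunathan}. The group \(G\) is a product of centre-free simple groups, and each nontrivial element of \(\Gamma\) has nontrivial component in every factor.
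\end{enumerate}

\subsection{The net}

Let \(0<\alpha\le1/4\) be a constant. Its value plays a role only for products, where it is specified in Lemma~\ref{lem:core}. Let \(P\subset X\) be the preimage of a maximal \(\alpha\)-separated subset of \(M_{\ge\alpha}\). Every point of \(X_{\ge\alpha}\) is at distance less than \(\alpha\) from \(P\). The balls of radius \(\alpha/2\) about the points of \(\Gamma\backslash P\) are embedded and disjoint, so
\begin{equation}\label{eq:packing}
 |\Gamma\backslash P|\ll V,
 \qquad
 |\Gamma\backslash(P\cap X_{<s})|\ll\vol(M_{<s+1}).
\end{equation}
An \emph{edge} is a pair \((p,p')\in P\times P\) with \(d(p,p')\le2\). Since \(P\) is \(\alpha\)-separated, each point belongs to boundedly many edges.

\section{Counting characters}\label{sec:count}

For \(t\ge3\), put
\[
 E(t)=V\,t^{(1-r)/2}(\log t)^2+\vol(M_{<t+3}).
\]

\begin{lemma}[Anchors]\label{lem:anchors}
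There is a \(\Gamma\)-equivariant map \(c\colon P\to X\) such that the pairs \((c(p),c(p'))\), where \((p,p')\) is an edge and \(c(p)\ne c(p')\), form \(\ll E(t)\) orbits under \(\Gamma\).
\end{lemma}

\begin{proof}
Put \(a=rV\log t/v(t)\) and \(m=\lceil a\rceil\), so that \(m(m-1)\le2a^2\). Choose \(y_1,\dots,y_m\in M\) independently and uniformly at random. Call \(p\in P\) \emph{good} if \(\inj(p)>t+1\) and the open ball \(B(p,t)\) contains a lift of some \(y_i\). In that case take the least such \(i\), and let \(c(p)\) be its unique lift in the ball. Otherwise call \(p\) \emph{bad} and put \(c(p)=p\).

A point with \(\inj(p)>t+1\) is bad with probability \((1-v(t)/V)^m\le t^{-r}\). By \eqref{eq:packing}, the expected number of orbits of edges with a bad endpoint is therefore \(\ll Vt^{-r}+\vol(M_{<t+3})\).

Now let \((p,p')\) be an edge with good endpoints and \(c(p)\ne c(p')\). If \(c(p')=\gamma c(p)\), then \(d(p,\gamma p)<2t+2<2\inj(p)\), forcing \(\gamma=1\). So \(c(p)\) and \(c(p')\) are lifts of points \(y_i,y_j\) with \(i\ne j\), at distance less than \(2t+2\). Given a lift of \(y_i\), the expected number of lifts of \(y_j\) this close to it is \(v(2t+2)/V\). By (V), the expected number of orbits of such pairs is at most
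\[
 2a^2\,\frac{v(2t+2)}{V}\ll V\,t^{(1-r)/2}(\log t)^2.
\]
Some choice of the \(y_i\) gives no more than the expected total.
\end{proof}

Let \(0<\delta\le1/2\), and let \(S\subset P\times P\) be a finite set of additional pairs. We will have \(S=\varnothing\) unless \(X=\HH^2\times\HH^2\). A character \(\chi\) is \emph{\((\delta,S)\)-slow} if there is a \(\chi\)-equivariant function \(f\colon P\to S^1\) such that
\begin{equation}\label{eq:slow}
 |f(p)-f(p')|\le\delta
 \qquad\text{whenever \((p,p')\) is an edge or belongs to \(S\).}
\end{equation}

\begin{proposition}\label{prop:count}
If all \((\delta,S)\)-slow characters are trivial on \(H_1(M;\Z)_{\tors}\), then
\[
 \log|H_1(M;\Z)_{\tors}|\ll\bigl(E(t)+|S|\bigr)\log(7/\delta).
\]
\end{proposition}

\begin{proof}
Take \(c\) from Lemma~\ref{lem:anchors}. Consider the pairs \((z,z')=(c(p),c(p'))\) with \(z\ne z'\), where \((p,p')\) is an edge or belongs to \(S\). They meet \(b\ll E(t)+|S|\) orbits of \(\Gamma\).

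Since \(\Gamma\) acts freely on \(c(P)\), each character \(\chi\) admits a \(\chi\)-equivariant function \(f_\chi\colon c(P)\to S^1\). The ratio \(f_\chi(z)/f_\chi(z')\) depends only on the orbit of \((z,z')\). Cut \(S^1\) into at most \(7/\delta\) arcs of length at most \(\delta\), and record which arc contains each of the \(b\) ratios. There are at most \((7/\delta)^b\) possible records.

If \(\chi\) and \(\chi'\) have the same record, then \(f=(f_\chi/f_{\chi'})\circ c\) satisfies \eqref{eq:slow}. Thus \(\chi/\chi'\) is slow, and \(\chi,\chi'\) agree on \(H_1(M;\Z)_{\tors}\). Every character of this subgroup extends to \(H_1(M;\Z)\), because \(S^1\) is divisible. Hence the subgroup has at most \((7/\delta)^b\) characters, and so at most that many elements.
\end{proof}

\section{The simple case}\label{sec:simple}

\begin{proposition}\label{prop:simple}
Suppose that \(G\) is simple, and put \(\delta=\min\{1/2,\kappa/3\}\). If \(\vol(M_{<2})\le\delta^2V\), then every \((\delta,\varnothing)\)-slow character is trivial.
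\end{proposition}

\begin{proof}
Let \(\chi\) and \(f\) be as in \eqref{eq:slow}. The group \(G\) acts unitarily, by right translation, on the \(\chi\)-equivariant functions \(\xi\colon G\to\C\) with \(|\xi|\in L^2(\Gamma\backslash G)\). We give \(\Gamma\backslash G\) total mass \(V\).

Choose a Borel equivariant map \(p\colon X_{\ge\alpha}\to P\) with \(d(x,p(x))<\alpha\). Put \(\xi(g)=f(p(go))\) if \(go\in X_{\ge\alpha}\), and \(\xi(g)=0\) otherwise. If \(h\in Q\) and \(go\in X_{\ge2}\), then \(gho\in X_{\ge1}\) and \((p(go),p(gho))\) is an edge. Hence
\[
 \|h\xi-\xi\|^2\le\delta^2V+4\vol(M_{<2})\le5\delta^2V,
 \qquad
 \|\xi\|^2\ge V-\vol(M_{<2})\ge\tfrac34V.
\]
As \(20\delta^2/3<\kappa^2\), (T) provides a nonzero invariant vector. This is a nonzero constant function which is \(\chi\)-equivariant, so \(\chi=1\).
\end{proof}

Together with Proposition~\ref{prop:count}, this already proves both theorems for simple \(G\).

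\begin{remark}
So far we have only needed \(\Gamma\) to act freely on points of positive injectivity radius, which is true for any lattice. For simple \(G\), both theorems therefore hold for \(H_1(\Gamma;\Z)\) also when \(\Gamma\) has torsion.
\end{remark}

\section{The product case}\label{sec:product}

In this section \(G\) has at least two simple factors. We write \(W_i\) for the components of a vector \(W\) in its Lie algebra \(\fg=\bigoplus_i\fg_i\).

\subsection{Norms and short vectors}

Let \(\beta\) be the Killing form. A point \(x\in X\) determines a Cartan involution \(\theta_x\) and a decomposition \(\fg=\fk_x\oplus\fp_x\). Put \(W^*=-\theta_xW\) and \(q_W(x)=\beta(W,W^*)\). This is the squared norm of \(W\) for an inner product on \(\fg\), in which \(\ad W^*\) is the adjoint of \(\ad W\). We have \(q_{\Ad(g)W}(gx)=q_W(x)\).

If \(H\in\fp_x\) and \(W=\sum_\lambda W^\lambda\) is the decomposition into eigenvectors of the symmetric operator \(\ad H\), then
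\begin{equation}\label{eq:convex}
 q_W(\exp(sH)x)=\sum_\lambda e^{-2\lambda s}q_{W^\lambda}(x).
\end{equation}
So \(\log q_W\) is Lipschitz, uniformly in \(W\ne0\). Also \(q_W\) is convex along this geodesic, strictly so unless \([H,W]=0\). Its derivative at \(s=0\) is \(-2\beta(H,[W,W^*])\), and \([W,W^*]\in\fp_x\).

Let \(\ell(W)=\inf_Xq_W\), and let \(\Min(W)\) be the possibly empty set where the infimum is attained. By convexity, \(x\in\Min(W)\) if and only if \([W,W^*]=0\) at \(x\). In that case \(\Min(W)\) is the closed submanifold \(\{\exp(H)x:H\in\fp_x,\ [H,W]=0\}\).

\begin{lemma}\label{lem:codim}
Suppose that all \(W_i\) are nonzero and \(\Min(W)\ne\varnothing\). Then \(\Min(W)\) has codimension at least three, unless \(G=\mathrm{PSL}_2(\R)^2\) and \(W_1,W_2\) are diagonalizable over \(\R\). In that case \(\Min(W)\) is the product of their axes.
\end{lemma}

\begin{proof}
For \(x\in\Min(W)\), the codimension is the sum over \(i\) of the ranks of \(\ad W_i\) on \(\fp_x\). If \(W_i\) has a nonzero \(\fk_x\)-component, this component acts on \(\fp_x\) as a nonzero skew-symmetric operator, so the rank is at least two. If \(W_i\in\fp_x\), the rank is \(\dim\fn\ge1\), where \(\fn\) is the sum of the positive eigenspaces of \(\ad W_i\). The subalgebra generated by \(\fn\) and \(\theta_x\fn\) is an ideal, so it equals \(\fg_i\). Hence \(\dim\fn=1\) only if \(\fg_i=\mathfrak{sl}_2(\R)\). The lemma follows since there are at least two factors.
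\end{proof}

Fix \(\eps>0\) so small that \(\exp\) maps the ball \(\{W:q_W(o)<3\eps\}\) diffeomorphically onto an open subset of the neighbourhood in (Z), and that on this ball \(\|\ad W\|<\log2\) and \(d(o,\exp(W)o)<1\). Say that \(W\) is \emph{short at \(x\)} if
\[
 W\ne0,\qquad \exp W\in\Gamma,\qquad q_W(x)<3\eps.
\]
Only finitely many vectors are short at a given point \(x\). If \(W\) is one of them, then \(\exp W\ne1\). So \(\inj(x)<1/2\), and every \(W_i\) is nonzero by (I).

\begin{lemma}\label{lem:short}
Let \(x\in X\).
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item The operators \(\ad W\), for \(W\) short at \(x\), preserve a common complete flag in \(\fg\otimes\C\). If one of them is diagonalizable, it commutes with the others.
\item For each \(b\in(0,\eps)\) there is \(a>0\), depending only on \(b\) and \(X\), such that \(\inj(x)\ge a\) whenever all vectors \(W\) short at \(x\) satisfy \(q_W(x)\ge b\).
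\end{enumerate}
\end{lemma}

\begin{proof}
After conjugating \(\Gamma\), we may take \(x=o\).

(i) By (Z), the elements \(\exp W\) lie in a connected nilpotent group \(A\), which preserves a complete flag by Lie's theorem. If \(\ad W\) is diagonalizable, then \(\Ad(\exp W)\) acts on the Lie algebra of \(A\) both diagonalizably and unipotently, so \(\exp W\) is central in \(A\). Both claims follow, because \(\ad W=\log\Ad(\exp W)\) is a convergent power series in \(\Ad(\exp W)-1\).

(ii) The elements of \(G\) with a positive power in \(\exp\{W:q_W(o)<b\}\) form an open set. It contains the compact group \(K\), and hence all \(g\) with \(d(o,go)<2a\), for some \(a>0\). If \(\gamma\in\Gamma\) lies in this set, the hypothesis shows that a positive power of \(\gamma\) is trivial. Thus \(\gamma=1\).
\end{proof}

\subsection{A thick core}

Put
\[
 \calL=\{W\ne0:\exp W\in\Gamma,\ \ell(W)<\eps\},
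 \qquad
 N=\bigcup_{W\in\calL}\Min(W).
\]
Each \(W\in\calL\) has \(q_W<\eps\) on \(\Min(W)\). So this union is locally finite, and Lemma~\ref{lem:codim} applies to its members.

\begin{lemma}\label{lem:core}
The constant \(\alpha\) can be chosen so that \(q_W(x')<\frac32q_W(x)\) whenever \(W\ne0\) and \(d(x,x')<2\alpha\), and so that the following holds. There is a \(\Gamma\)-invariant manifold with boundary \(\Omega\subset X_{\ge2\alpha}\setminus N\) whose inclusion into \(X\setminus N\) is a weak homotopy equivalence. It contains every point \(x\) at which \(q_W(x)\ge2\eps\) for all \(W\in\calL\).
\end{lemma}

\begin{proof}
Fix a smooth \(\varphi\colon(0,\infty)\to[0,\infty)\) which tends to infinity at \(0\), has negative derivative on \((0,\eps)\), and vanishes on \([\eps,\infty)\). On \(X\setminus N\), define
\[
 \psi(x)=\sum_{W\in\calL}\varphi\bigl(q_W(x)-\ell(W)\bigr).
\]
Only vectors with \(q_W(x)<2\eps\) contribute. So the sum is locally finite, and \(\psi\) is smooth and \(\Gamma\)-invariant. It tends to infinity near \(N\). An upper bound on \(\psi(x)\) gives a positive lower bound on \(q_W(x)\) for all short \(W\), and hence on \(\inj(x)\) by Lemma~\ref{lem:short}(ii). The sublevel sets of \(\psi\) are therefore compact modulo \(\Gamma\), and \(\Omega=\{\psi\le1\}\) lies in \(X_{\ge2\alpha}\) for a constant \(\alpha\). Decreasing \(\alpha\) gives the inequality for \(q_W\).

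Suppose that \(x\) is a critical point with \(\psi(x)>0\). Then \(\sum c_W[W,W^*]=0\), where \(W\) runs over the vectors contributing to \(\psi(x)\), and all \(c_W>0\). By Lemma~\ref{lem:short}(i), the operators \(\ad W\) are upper triangular in a common orthonormal basis of \(\fg\otimes\C\). For an upper triangular matrix \(T\), the first \(j\) diagonal entries of \(TT^*-T^*T\) add up to \(\sum_{i\le j<k}|T_{ik}|^2\). Consequently every \(\ad W\) in the sum is diagonal, and \([W,W^*]=0\). This puts \(x\) in \(N\), a contradiction.

So \(\psi\) has no positive critical value. Flowing down its gradient \cite[Theorem~3.1]{Milnor} shows that \(\Omega\) is a deformation retract of \(\{\psi\le s\}\) for each \(s>1\). Every compact subset of \(X\setminus N\) lies in such a set, which proves the lemma.
\end{proof}

By Lemma~\ref{lem:codim} and general position, \(X\setminus N\) is connected, and it is simply connected unless \(X=\HH^2\times\HH^2\). The same is then true of \(\Omega\).

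\subsection{Meridians in \texorpdfstring{\(\HH^2\times\HH^2\)}{H2 x H2}}

\begin{lemma}\label{lem:meridians}
There are loops \(\mu_j\) in \(\Omega\) whose \(\Gamma\)-translates generate \(H_1(\Omega;\Z)\), such that the sets \(P_j=\{p\in P:d(p,\mu_j)<\alpha\}\) satisfy \(\sum_j|P_j|\ll\vol(M_{<2})\).
\end{lemma}

\begin{proof}
No loops are needed unless \(X=\HH^2\times\HH^2\). In that case, call \(\Min(W)\) a \emph{plane} if \(W\in\calL\) and it has codimension two. We first observe:
\begin{equation}\label{eq:plane}
 \begin{gathered}
 \text{if a vector short at \(x\) has a plane \(Y\) as its minimal set,}\\
 \text{then every vector short at \(x\) has minimal set \(Y\).}
 \end{gathered}
\end{equation}
Indeed, the first vector is diagonalizable, so it commutes with the others by Lemma~\ref{lem:short}(i). Their components are thus nonzero multiples of its components.

In particular, a plane is disjoint from all other sets \(\Min(W)\), \(W\in\calL\). By general position, \(H_1(X\setminus N;\Z)\) is generated by one meridian for each plane. Here a meridian of \(Y\) is the boundary of a disc which meets \(N\) only once, transversally at a point of \(Y\).

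Let \(Y_j\) represent the \(\Gamma\)-orbits of planes. Write \(Y_j=L_1\times L_2\), choose \(y\in Y_j\), and let \(D=L_1^\perp\times L_2^\perp\) be the product of the perpendicular geodesics through \(y\). Let \(\nu\) be the minimum of the functions \(q_W\) over the vectors \(W\) short at \(y\). By \eqref{eq:plane} and \eqref{eq:convex}, \(\nu\) increases strictly from \(\nu(y)<\eps\) to infinity along each ray of \(D\) from \(y\). So \(D\cap\{\nu\le2\eps\}\) is a star-shaped disc. Let \(\mu_j=D\cap\{\nu=2\eps\}\) be its boundary.

By \eqref{eq:plane}, any vector short at a point of this disc has minimal set \(Y_j\), and so is also short at \(y\). Hence the disc meets \(N\) only at \(y\), and \(q_W\ge2\eps\) on \(\mu_j\) for all \(W\in\calL\). Thus \(\mu_j\) is a meridian lying in \(\Omega\), and the translates of these loops generate \(H_1(\Omega;\Z)\).

Every point of \(\mu_j\) has a short vector, so \(P_j\subset X_{<1}\). By \eqref{eq:packing}, it remains to show that \(\bigsqcup_jP_j\to\Gamma\backslash P\) is injective. Suppose that \(p\in P_j\) and \(\gamma p\in P_k\). Then \(d(\gamma x,x')<2\alpha\) for some \(x\in\mu_j\) and \(x'\in\mu_k\). Some vector with minimal set \(\gamma Y_j\) has \(q_W(\gamma x)=2\eps\) and is therefore short at \(x'\), by the choice of \(\alpha\). Now \eqref{eq:plane} gives \(\gamma Y_j=Y_k\). So \(j=k\) and \(\gamma\) preserves \(L_1\times L_2\).

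Each component of \(\gamma\) is thus a translation along \(L_i\) or a half-turn. A half-turn would give \(\gamma^2=1\) by (I), which is impossible in a torsion-free group. Let \(\sigma\) be the product of the reflections in \(L_1^\perp\) and \(L_2^\perp\). It fixes \(x,x'\in D\) and conjugates \(\gamma\) to \(\gamma^{-1}\), so \(d(\gamma^{-1}x,x')<2\alpha\) as well. Hence \(d(\gamma^2x,x)<4\alpha\le2\inj(x)\). This gives \(\gamma^2=1\), and so \(\gamma=1\).
\end{proof}

\subsection{Lifting slow characters}

\begin{proposition}\label{prop:product}
If \(G\) is not simple, there is a set \(S\subset P\times P\) with \(|S|\ll\vol(M_{<2})\) such that every \((1/2,S)\)-slow character is trivial on \(H_1(M;\Z)_{\tors}\).
\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{lem:meridians}, choose \(p_j\in P_j\) and put \(S=\bigcup_j\{p_j\}\times P_j\). Let \(\chi\) and \(f\) be as in \eqref{eq:slow}, with \(\delta=1/2\). The function
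\[
 F(x)=\sum_{p\in P}\max\{0,\alpha-d(x,p)\}\,f(p)
\]
is continuous and \(\chi\)-equivariant. For \(x\in\Omega\), some weight in this sum is positive, and any two points with positive weight form an edge. Their values under \(f\) lie in a common open half-plane bounded by a line through \(0\), so \(F(x)\ne0\).

On \(\mu_j\), only points of \(P_j\) have positive weight, so \(\operatorname{Re}(F/f(p_j))>0\) there. Hence \(F\) has winding number zero on each \(\mu_j\) and on its translates, and therefore on every loop in \(\Omega\). It follows that \(F=e^u\) for a continuous function \(u\colon\Omega\to\C\).

For \(\gamma\in\Gamma\), the function \(u(\gamma x)-u(x)\) is a continuous logarithm of the constant \(\chi(\gamma)\). As \(\Omega\) is connected, it is a constant \(\tau(\gamma)\). Then \(\tau\colon\Gamma\to\C\) is a homomorphism, so it vanishes on \(H_1(M;\Z)_{\tors}\), and \(\chi=e^\tau\).
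\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Apply Proposition~\ref{prop:count}. Its hypothesis is supplied by Proposition~\ref{prop:simple} if \(G\) is simple, with \(\eta_X=\delta^2\), and by Proposition~\ref{prop:product} otherwise, with \(\eta_X=1\). In both cases \(\delta\) is a constant and \(|S|\ll E(t)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By BS convergence, Theorem~\ref{thm:quant} applies to \(M_n\) for all large \(n\). For each fixed \(t\ge3\) it gives
\[
 \limsup_{n\to\infty}\frac{\log|H_1(M_n;\Z)_{\tors}|}{\vol(M_n)}
 \le C_X\,t^{(1-r)/2}(\log t)^2.
\]
Since \(r\ge2\), the right-hand side tends to zero as \(t\to\infty\).
\end{proof}

\end{document}
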